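\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Res}{\mathrm{Res}}

\title{Monomial Bases and Subresultants by Counting Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Andrea and Jeronimo showed that $d_1\cdots d_n$ monomials form a basis modulo
$n$ polynomials $f_1,\dots,f_n$ of degrees $d_1,\dots,d_n$ in $n$ variables
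exactly when the product of a resultant and a subresultant is non-zero. We prove
this over any field by counting multiples of the products
$f_1^{\alpha_1}\cdots f_n^{\alpha_n}$. Neither B\'ezout's theorem nor its
converse is assumed. We also obtain short proofs of their factorization theorem
and of their formula for generalized Vandermonde determinants.
\end{abstract}

\section{Introduction}

Let $\KK$ be a field, and let $f_1,\dots,f_n\in R:=\KK[x_1,\dots,x_n]$ have
positive degrees $d_1,\dots,d_n$ and leading forms $g_1,\dots,g_n$. Set
\[
I:=(f_1,\dots,f_n),\qquad \cA:=R/I,\qquad \bd:=d_1\cdots d_n,\qquad
\rho:=\sum_{i=1}^n(d_i-1),
\]
and write $\Res$ for the resultant of $g_1,\dots,g_n$. For most systems, $\cA$
has dimension $\bd$. To compute in $\cA$ by linear algebra, one needs to know
whether a prescribed set $\MM$ of $\bd$ monomials is a basis.

The question goes back to \citet{Bez}. It was settled by \citet{Mac} for
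$\MM^0:=\{x^\gamma:\gamma_i<d_i\text{ for all }i\}$, and other particular sets
were treated by \citet{BU}. The general answer is the main theorem of
\citet[Theorem 4.1]{DJ}: $\MM$ is a basis of $\cA$ if and only if
$\Res\cdot\Delta^\delta_\MM\ne0$. Here $\delta$ is the largest degree occurring
in $\MM$, and $\Delta^\delta_\MM$ is a subresultant in the sense of \citet{Cha}.

Their proof quotes B\'ezout's theorem together with its converse:
$\dim\cA=\bd$ if and only if $\Res\neq0$. The converse is the delicate part,
since a system with finitely many affine zeros may have a positive-dimensional
set of zeros at infinity; see \citet{Mon} for a proof by deformation. They then
move bases back and forth between $\cA$ and the graded pieces of a homogenized
quotient ring.

We will derive the whole theorem from one observation: if $b$ runs over a finite
basis of $\cA$, the products $b\,f_1^{\alpha_1}\cdots f_n^{\alpha_n}$ are
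linearly independent in $R$. If $\dim\cA=\bd$ and there is a zero at infinity,
too few monomials are available to hold these products. If there is no zero at
infinity, a suitable choice of the $b$'s makes them a basis of $R$, from which
the criterion can be read off.

The ingredients have a history. The observation is a form of the quasi-regularity
of regular sequences \citep[Theorem 16.2]{Mat}. Counting power products to bound
the number of zeros is an idea from Perron's work on algebraic dependence
\citep[see][]{Plo1} and from \citet{Woo}. The basis of $R$ is the usual Hironaka
decomposition \citep[see][]{Sta}. Its consequences in Proposition \ref{free} are
the classical theorems of B\'ezout and Max Noether, which \citet{Plo2} also
derives from the Cohen--Macaulay property. Our contribution is the count that
detects a zero at infinity (Proposition \ref{infinity}), which we have not seen
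elsewhere, and the resulting route to the theorems of \citet{DJ}.

Section \ref{prelim} contains the observation and the two counts. Section
\ref{subres} recalls what a subresultant is, and Section \ref{criterion}
completes the proof of the main theorem. Nothing after that is needed for it.
Sections \ref{factorization} and \ref{vandermonde} reprove the two other theorems
of \citet{DJ}, and Section \ref{comparison} compares the arguments.

\section{Preliminary Results}\label{prelim}

We write $R_t$ for the space of forms of degree $t$, $R_{\le t}$ for the space of
polynomials of degree at most $t$, and $\langle\,\cdot\,\rangle$ for linear span.
For $\alpha\in\NN_0^n$ and $t\in\NN_0$, set
\[
f^\alpha:=f_1^{\alpha_1}\cdots f_n^{\alpha_n},\qquad
w(\alpha):=\sum_{i=1}^n\alpha_id_i,\qquad
I_{(t)}:=\sum_{i=1}^n f_i\,R_{\le t-d_i}.
\]
Define integers $h(t)$ by
\[
\sum_{t}h(t)T^t=\prod_{i=1}^n(1+T+\dots+T^{d_i-1}).
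\]
This polynomial has degree $\rho$, and its coefficients add up to $\bd$.

We will use two textbook facts.
\begin{itemize}
\item[(F1)] $\Res=0$ if and only if $g_1,\dots,g_n$ have a common zero in
$\overline{\KK}^n\setminus\{0\}$ \citep{CLO,Jou}. Hence, by the Nullstellensatz,
$R/(g_1,\dots,g_n)$ is finite-dimensional when $\Res\ne0$.
\item[(F2)] In the localization of $R$ at a maximal ideal, any $n$ non-units
generating an ideal of finite codimension form a regular sequence
\citep[Theorems 17.4 and 17.8]{Mat}.
\end{itemize}

\begin{lemma}\label{products}
If a finite set $\BB\subset R$ is a basis of $\cA$, then the products $bf^\alpha$
$(b\in\BB,\ \alpha\in\NN_0^n)$ are linearly independent in $R$.
\end{lemma}

\begin{proof}
Suppose that $\sum u_\alpha f^\alpha=0$, with $u_\alpha\in\langle\BB\rangle$ not
all zero. Let $\beta$ be the lexicographically smallest index with
$u_\beta\ne0$. Let $\cO$ be the localization of $R$ at a maximal ideal containing
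$I$. By (F2), $f_1,\dots,f_n$ is a regular sequence in $\cO$.

Cancel $f_1^{\beta_1}$ from the relation and pass to $\cO/(f_1)$. Only the terms
with $\alpha_1=\beta_1$ survive, and they have $\alpha_2\ge\beta_2$. So we may
cancel the non-zero-divisor $f_2^{\beta_2}$ and pass to $\cO/(f_1,f_2)$. After
$n$ such steps we are left with $u_\beta=0$ in $\cO/I\cO$. As this holds at every
maximal ideal containing $I$, we get $u_\beta=0$ in $\cA$, a contradiction.
\end{proof}

Our first count rules out zeros at infinity.

\begin{proposition}\label{infinity}
If $\dim\cA=\bd$, then $\Res\ne0$.
\end{proposition}

\begin{proof}
Suppose that $\Res=0$. Extending $\KK$ and changing coordinates linearly does not
affect $\dim\cA$, so by (F1) we may assume that all the $g_i$ vanish at
$(0,\dots,0,1)$. Setting $D:=\max d_i$, this gives
\[
\deg_{x_n}f_i\le d_i-1\le(1-1/D)\,d_i .
\]
Fix a basis $\BB$ of $\cA$, contained in some $R_{\le e}$. For $k\ge1$ set
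$t:=kD$, and consider the products $bf^\alpha$ with $b\in\BB$ and
$w(\alpha)\le t$.

There are at least $\dim R_{\le t}$ of them. Indeed, $\#\BB=\bd$, and
$x^\gamma\mapsto(\lfloor\gamma_i/d_i\rfloor)_i$ is an at most $\bd$-to-one map
from the monomials of $R_{\le t}$ to $\{\alpha:w(\alpha)\le t\}$.

They all lie in $R_{\le t+e}$ and have degree at most $t+e-k$ in $x_n$. So none
of them involves a monomial of the subspace
$x_n^{t+e-k+1}R_{\le k-1}\subset R_{\le t+e}$. Lemma \ref{products} now gives
$\dim R_{\le t}\le\dim R_{\le t+e}-\dim R_{\le k-1}$, that is,
\[
\binom{k-1+n}{n}\le\binom{kD+e+n}{n}-\binom{kD+n}{n}.
\]
As polynomials in $k$, the left side has degree $n$ and the right side has
smaller degree. The inequality therefore fails for large $k$.
\end{proof}

Our second count applies the same lemma to the leading forms. For a set $\BB$ of
monomials, let $\BB_{\le t}:=\BB\cap R_{\le t}$.

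\begin{proposition}\label{free}
Suppose that $\Res\ne0$, and let $\BB$ be a monomial basis of
$R/(g_1,\dots,g_n)$. Then, for every $t\geq 0$:
\begin{enumerate}
\item[\rm(1)] $\BB$ has $h(t)$ elements of degree $t$. Thus $\#\BB=\bd$, and the
largest degree in $\BB$ is $\rho$.
\item[\rm(2)] The products $bf^\alpha$ with $b\in\BB$ and
$\deg b+w(\alpha)\le t$ form a basis of $R_{\le t}$.
\item[\rm(3)] $\BB$ is a basis of $\cA$, $\;I\cap R_{\le t}=I_{(t)}$, and
$R_{\le t}=\langle\BB_{\le t}\rangle\oplus I_{(t)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $\BB$ is finite by (F1). The forms $bg^\alpha$ span $R$, by induction on
the degree, and they are independent by Lemma \ref{products} applied to
$g_1,\dots,g_n$. Counting this basis by degrees, we get
\[
\frac{\sum_{b\in\BB}T^{\deg b}}{\prod_i(1-T^{d_i})}=\frac1{(1-T)^n},
\]
which is (1). Since $bf^\alpha$ has leading form $bg^\alpha$, (2) follows.

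Multiplying the basis $\{bf^\alpha\}$ of $R$ by the $f_i$'s, we see that $I$ is
the span of the products with $\alpha\ne0$. Those of degree at most $t$ lie in
$I_{(t)}$, so (2) implies (3).
\end{proof}

\section{Subresultants}\label{subres}

We recall the construction of \citet{Cha} for the homogenizations of
$f_1,\dots,f_n$. We set the homogenizing variable equal to $1$. The forms of
degree $t$ then become $R_{\le t}$, and the degree $t$ part of the ideal
generated by the homogenizations becomes $I_{(t)}$.

Give the symbol $x^\gamma e_{i_1}\wedge\dots\wedge e_{i_k}$ $(i_1<\dots<i_k)$ the
weight $|\gamma|+d_{i_1}+\dots+d_{i_k}$, and let $C_k$ have as a basis those
symbols of weight at most $t$. For a set $\MM\subset R_{\le t}$ of $\bd$
monomials, the Koszul differential $e_i\mapsto f_i$ defines a complex
\[
\mathbf{C}^t_\MM:\qquad 0\to C_n\to\dots\to C_1\to
R_{\le t}/\langle\MM\rangle\to0 .
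\]
Consider it for the \emph{generic system}, whose coefficients are indeterminates
over $\QQ$. The \emph{subresultant} $\Delta^t_\MM$ is the determinant of this
complex in the monomial bases if the complex is exact, and is zero otherwise. It
is a polynomial over $\mathbb{Z}$, defined up to sign, so it can be evaluated at
a system over any field. In \citet{DJ} it is denoted by $\Delta^t_{\MM_t}$.

The Euler characteristic of $\mathbf{C}^t_\MM$ is $h(0)+\dots+h(t)-\bd$, so
$\Delta^t_\MM=0$ for $t<\rho$. In the remaining degrees we have the basic
property of subresultants \citep[Theorem 2]{Cha}:
\begin{itemize}
\item[(F3)] For $t\ge\rho$ and a system over any field, $\Delta^t_\MM\ne0$ if and
only if $R_{\le t}=\langle\MM\rangle+I_{(t)}$.
\end{itemize}

\section{The Criterion for Monomial Bases}\label{criterion}

We can now prove the main theorem. The statement in \citet{DJ} is the case
$t=\delta$.

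\begin{theorem}\label{main}
Let $\MM$ be a set of $\bd$ monomials with largest degree $\delta$, and let
$t\ge\delta$. Then $\MM$ is a basis of $\cA$ if and only if
\[
\Res\cdot\Delta^t_\MM\ne0 .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{infinity}, both conditions fail if $\Res=0$. Suppose that
$\Res\ne0$, and take $\BB$ as in Proposition \ref{free}. Then $\dim\cA=\bd$, so
$\MM$ is a basis if and only if it spans $\cA$.

If $t<\rho$, then $\Delta^t_\MM=0$. Also $\MM$ does not span $\cA$, because the
image of $R_{\le t}$ in $\cA$ is spanned by $\BB_{\le t}\subsetneq\BB$.

If $t\ge\rho$, then $\cA=R_{\le t}/I_{(t)}$. By (F3), $\MM$ spans this space if
and only if $\Delta^t_\MM\ne0$.
\end{proof}

\begin{example}
Over $\QQ$, take $f_1=x_1^2-x_1x_2-1$, $f_2=x_2^2-x_1x_2-1$ and
$\MM=\{1,x_1,x_2,x_1x_2\}$. Then $\Delta^2_\MM=\pm1$, but both leading forms
vanish at $(1,1)$, so $\MM$ is not a basis. Indeed, $I=(x_1+x_2,\,2x_1^2-1)$ and
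$\dim\cA=2$.
\end{example}

\section{Factoring the Subresultant}\label{factorization}

From now on we need the recipe for the determinant of a complex
\citep[Appendix A]{GKZ}. Split the basis of each term into two parts, one
indexing columns of the outgoing map and the other indexing rows of the incoming
map. Call the splitting \emph{admissible} if all the resulting submatrices are
square and invertible. Such a splitting exists exactly when the complex is exact.
It can then be built from left to right, choosing any non-zero maximal minor at
each step. The determinant is the alternating product of these minors, the
rightmost having exponent $+1$. A splitting which is admissible for a particular
system is also admissible for the generic one, so it computes the value of
$\Delta^t_\MM$ at that system.

Let $S$ be a set of $h(t)$ monomials of degree $t$. If in Section \ref{subres} we
use the symbols of weight exactly $t$, the differential $e_i\mapsto g_i$ and the
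last term $R_t/\langle S\rangle$, we obtain the subresultant $D^t_S$ of the
leading forms. By the same theorem of Chardin, $D^t_S\ne0$ if and only if
$R_t=\langle S\rangle+\sum g_iR_{t-d_i}$.

\begin{theorem}[{\citealp[Theorem 5.2]{DJ}}]\label{factor}
Suppose that the polynomial $P:=\Res\cdot\Delta^\delta_\MM$ is not identically
zero, and set $\MM(t):=\MM\cap R_t$. Then $P$ involves only the coefficients of
$g_1,\dots,g_n$ if and only if $\#\MM(t)=h(t)$ for $0\le t\le\rho$. In that case
$\delta=\rho$ and
\[
\Delta^\rho_\MM=\pm\prod_{t=\min d_i}^{\rho}D^t_{\MM(t)}.
\]
\end{theorem}

\begin{proof}
We work with the generic system. If $P$ involves only the leading forms, it does
not vanish at $g_1,\dots,g_n$. By Theorem \ref{main}, $\MM$ is a basis of
$R/(g_1,\dots,g_n)$, and Proposition \ref{free}(1) gives $\#\MM(t)=h(t)$.

Conversely, assume these equalities. They account for all $\bd$ elements of
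$\MM$, so $\delta=\rho$. By Theorem \ref{main}, $\MM_{\le t}$ is independent
modulo $I$, and by Proposition \ref{free} it has $\dim R_{\le t}/I_{(t)}$
elements. Hence $R_{\le t}=\langle\MM_{\le t}\rangle+I_{(t)}$. Taking components
of degree $t$, we get $D^t_{\MM(t)}\ne0$.

Now sort the bases of $\mathbf{C}^\rho_\MM$ by weight. The differentials become
block triangular, and their diagonal blocks form the exact complexes defining
$D^t_{\MM(t)}$ for $0\le t\le\rho$. The union of admissible splittings of these
complexes is admissible for $\mathbf{C}^\rho_\MM$, since each minor is the
product of the minors of its diagonal blocks. The complexes with $t<\min d_i$ are
zero. This proves the formula, which shows that $P$ involves only the leading
forms.
\end{proof}

\section{Bezoutians and Generalized Vandermonde Determinants}\label{vandermonde}

In this section we work over $\CC$, and regard the coefficients of the generic
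system as algebraically independent complex numbers. When $\Res\ne0$, let
$\xi_1,\dots,\xi_\bd$ be the roots, repeated according to multiplicity, and set
\[
V_\MM:=\big(m(\xi_i)\big)_{1\le i\le\bd,\ m\in\MM},\qquad
J:=\det(\partial f_i/\partial x_j),\qquad \cJ:=\prod_{i=1}^{\bd}J(\xi_i).
\]
Recall that $\Res$ is irreducible over $\CC$, is homogeneous of degree $\bd/d_1$
in the coefficients of $g_1$, and equals $1$ at $x_1^{d_1},\dots,x_n^{d_n}$
\citep[Ch.~3, Theorems 2.3 and 3.1]{CLO}.

\begin{theorem}[{\citealp[Lemma 6.1 and Theorem 6.2]{DJ}}]\label{vdm}
For the generic system and any set $\MM$ of $\bd$ monomials with largest degree
$\delta$,
\[
\det(V_\MM)^2=(-1)^{\bd\rho/2}\,\cJ\,
\frac{(\Delta^\delta_\MM)^2}{\Res^{\,2\delta-\rho+1}}.
\]
\end{theorem}

The case $\MM=\MM^0$ is, up to the constant, due to \citet{Mac}; we will not
assume it. We first record how subresultants behave under a change of basis.

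\begin{lemma}\label{change}
Let $\MM,\MM'\subset R_{\le t}$ be monomial bases of $\cA$ for the generic
system, and let $Q$ be the matrix expressing $\MM'$ in terms of $\MM$ in $\cA$.
Then $\Delta^t_{\MM'}=\pm\det(Q)\,\Delta^t_\MM$.
\end{lemma}

\begin{proof}
The two complexes are exact and differ only in their last maps. Working from the
left, we choose the same minors in all the other maps. The remaining basis
elements of $C_1$ are sent to a basis $p_1,\dots,p_r$ of
$I_{(t)}=I\cap R_{\le t}$. Up to sign, the last minors are the determinants of
$(p_1,\dots,p_r,\MM)$ and $(p_1,\dots,p_r,\MM')$ in the monomial basis of
$R_{\le t}$, and these differ by the factor $\det Q$.
\end{proof}

Our other tool is the classical diagonalization of the Bezoutian at the roots
\citep[see][]{SS,BCRS}. Set $\Theta(x,y):=\det(\theta_{ij})$, where
\[
\theta_{ij}:=\frac{f_i(y_1,\dots,y_{j-1},x_j,\dots,x_n)
-f_i(y_1,\dots,y_j,x_{j+1},\dots,x_n)}{x_j-y_j}.
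\]
This polynomial has degree at most $\rho$, and its component of degree $\rho$
depends only on the $g_i$'s. We have $\Theta(\xi,\xi)=J(\xi)$. For distinct roots
$\xi,\eta$ we have $\Theta(\xi,\eta)=0$, because the matrix
$(\theta_{ij}(\xi,\eta))$ annihilates $\xi-\eta$.

If $\Res\neq0$ and $\MM$ is a basis of $\cA$, let $\Gamma_\MM$ be the matrix of
coefficients of $\Theta$ in the basis $\{m(x)m'(y)\}$ of $\cA\otimes\cA$. For
simple roots, $V_\MM\Gamma_\MM V_\MM^{\mathsf T}=\mathrm{diag}(J(\xi_i))$, and so
\begin{equation}\label{diag}
\det(V_\MM)^2\,\det\Gamma_\MM=\cJ .
\end{equation}
If there is a multiple root, both sides of (\ref{diag}) are zero.

\begin{lemma}\label{nondeg}
For any complex system with $\Res\ne0$, and $\BB$ as in Proposition \ref{free},
we have $\det\Gamma_\BB\ne0$.
\end{lemma}

\begin{proof}
By Proposition \ref{free}(3), a monomial of degree $j$ reduces modulo $I$ to an
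element of $\langle\BB_{\le j}\rangle$, whose component of degree $j$ is the
reduction of that monomial modulo $(g_1,\dots,g_n)$. So the $(b,b')$ entry of
$\Gamma_\BB$ is zero if $\deg b+\deg b'>\rho$, and depends only on the $g_i$'s if
$\deg b+\deg b'=\rho$. Since $h(j)=h(\rho-j)$, the average degree in $\BB$ is
$\rho/2$. A non-zero term of $\det\Gamma_\BB$ can therefore use only entries with
$\deg b+\deg b'=\rho$, and so $\det\Gamma_\BB$ depends only on the $g_i$'s.

We may thus replace each $f_i$ by $f_i-c_i$, where $c$ is a regular value of
$(f_1,\dots,f_n):\CC^n\to\CC^n$; one exists by Sard's theorem. Then $\cJ\ne0$,
and (\ref{diag}) gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vdm}]
If $\Delta^\delta_\MM=0$, then $\MM$ is linearly dependent in $\cA$ by Theorem
\ref{main}, and both sides vanish. Otherwise $\MM$ is a basis and
$\delta\ge\rho$. Consider
\[
q:=(\Delta^\delta_\MM)^2\det\Gamma_\MM ,
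\]
a rational function of the coefficients. By (\ref{diag}), we must show that
$q=(-1)^{\bd\rho/2}\Res^{\,2\delta-\rho+1}$.

Take any complex system with $\Res\ne0$, and choose $\BB$ for it as in
Proposition \ref{free}. By Theorem \ref{main}, $\Delta^\delta_\BB$ does not
vanish at this system, so $\BB$ is also a basis for the generic one. A change of
basis with matrix $Q$ divides $\det\Gamma$ by $\det(Q)^2$, so Lemma \ref{change}
gives
\[
q=(\Delta^\delta_\BB)^2\det\Gamma_\BB .
\]
The entries of $\Gamma_\BB$ are regular at the chosen system, by Cramer's rule in
the basis of Proposition \ref{free}(2). By Lemma \ref{nondeg}, $q$ is regular and
non-zero there. Hence $q$ has neither zeros nor poles outside the irreducible
hypersurface $\Res=0$, and $q=\varepsilon\,\Res^{\,k}$ for some
$\varepsilon\in\CC^*$ and $k\in\mathbb{Z}$.

To find $\varepsilon$ and $k$, take $f_i=a_ix_i^{d_i}$ with $a_1=a\ne0$ and
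$a_2=\dots=a_n=1$. Then $\BB=\MM^0$, $\Res=a^{\bd/d_1}$ and
$\Theta=a\prod_i(x_i^{d_i}-y_i^{d_i})/(x_i-y_i)$. So $\Gamma_\BB$ is $a$ times
the Kronecker product of the antidiagonal permutation matrices of sizes
$d_1,\dots,d_n$, and $\det\Gamma_\BB=(-1)^{\bd\rho/2}a^{\bd}$.

The complex $\mathbf{C}^\delta_\BB$ splits by multidegree, with one summand for
each monomial $x^\gamma\notin\BB$ of degree at most $\delta$. That summand is the
Koszul complex of the scalars $a_i$ such that $\gamma_i\ge d_i$. If some $i\ge2$
occurs, its determinant is $\pm1$: take as columns the symbols containing $e_i$.
Otherwise its determinant is $a$. In the latter case $(\gamma_2,\dots,\gamma_n)$
takes $\bd/d_1$ values, whose coordinate sum $s$ averages $(\rho-d_1+1)/2$, and
each of them allows $\delta-s-d_1+1\ge0$ values of $\gamma_1$. Hence
$\Delta^\delta_\BB=\pm a^\nu$ with $2\nu=(\bd/d_1)(2\delta-\rho+1-d_1)$, and
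\[
q=(-1)^{\bd\rho/2}a^{2\nu+\bd}
=(-1)^{\bd\rho/2}\big(a^{\bd/d_1}\big)^{2\delta-\rho+1}.
\]
Thus $\varepsilon=(-1)^{\bd\rho/2}$ and $k=2\delta-\rho+1$.
\end{proof}

\section{Comparison with the Original Proofs}\label{comparison}

Our proof of Theorem \ref{main} rests on (F1), (F2) and (F3). All three are used
in \citet{DJ} as well, the second in its graded form. That proof also needs
B\'ezout's theorem, its converse and the Hilbert function of a complete
intersection, which are quoted. It then needs the three-way equivalence of its
Proposition 2.4 and the degree bound of its Corollary 2.6. Here Lemma
\ref{products} and the two counts replace all five, with no intersection
multiplicities, no deformation and no passage from one degree to the next.

The original proofs of Theorems \ref{factor} and \ref{vdm} rely on the block
structure of the extraneous factors of Macaulay matrices, as does the later
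extension to $n+1$ polynomials in \citet{DKS}. The Vandermonde formula is deduced
there from Macaulay's identity for $\MM^0$, and its sign is found by a double
induction. In Sections \ref{factorization} and \ref{vandermonde} no extraneous
factor has to be identified, Macaulay's identity is obtained as a special case,
and a single evaluation gives both the sign and the exponent. Recognizing an
expression built from the Bezoutian through the irreducibility of $\Res$ and the
system $x_1^{d_1},\dots,x_n^{d_n}$ is a familiar device; compare \citet{DD}.

\end{document}
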